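\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\jj}{{\mathfrak j}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\Pc}{\Psi_h^{\mathrm{comp}}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\WF}{\operatorname{WF}_h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Quantum ergodicity for restrictions to rough sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Schr\"odinger operators with ergodic classical flow we prove quantum
ergodicity, in energy windows as short as $h$, for restrictions to
rectifiable sets of codimension one with few symmetric returns. For measures
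of finite $(n-1)$-energy no further dynamical condition is needed. In
negative curvature, most eigenfunctions equidistribute with respect to any
given measure that vanishes on sets of finite $(n-1)$-dimensional area. We
also characterize, in negative curvature, the sets of finite area on which
all orthonormal families of quasimodes equidistribute.
\end{abstract}

\maketitle

\section{Introduction}

Toth and Zelditch \cite{TZ1,TZ2} discovered that quantum ergodicity survives
restriction to a smooth hypersurface, provided that the flow does not treat
its two sides symmetrically. Dyatlov and Zworski \cite{DZ} extended this to
semiclassical Schr\"odinger operators and energy intervals of fixed length.
They asked for an analogue in intervals of length $h$.

We prove such an analogue, and we replace the smooth hypersurface by a
rectifiable set or a fractal measure. Restriction is then no longer a
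Fourier integral operator. We estimate its Hilbert--Schmidt norm instead,
and bring in the dynamics through a self-joining of the flow built from the
eigenfunctions.

Quantum ergodicity on the whole manifold is due to Shnirelman, Zelditch and
Colin de Verdi\`ere, and its semiclassical form to
Helffer--Martinez--Robert \cite{HMR}. Restriction theorems for Cauchy data
and for smooth cross sections are proved in \cite{CTZ,CT}. Upper bounds for
restrictions of eigenfunctions to fractals were obtained by
Eswarathasan--Pramanik \cite{EP}.

Let $(M,g)$ be a compact connected Riemannian manifold of dimension
$n\ge2$, with interior $M^\circ$. For $V\in C^\infty(M;\RR)$ put
\[
P=-h^2\Delta_g+V,\qquad p=|\xi|_g^2+V(x),\qquad \varphi_t=\exp(tH_p).
\]
We fix $E_-\le E_+$ and assume that
\begin{equation}\label{erg}
\text{for $E\in[E_-,E_+]$, \ $dp\ne0$ on $p^{-1}(E)$ and $\varphi_t$ is
ergodic for $L_E$,}
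\end{equation}
where $L_E$ is the Liouville probability measure on $p^{-1}(E)$. The energy
windows are intervals
\[
I_h\subset[E_--o(1),E_++o(1)],\qquad |I_h|\ge ch,\quad c>0 .
\]
A piecewise smooth boundary is allowed under the hypotheses of
\cite[Appendix~A]{DZ}. In that case $P$ has Dirichlet conditions,
$\varphi_t$ is the broken flow, $dV$ is not conormal to the boundary where
$V\in[E_-,E_+]$, and $I_h=[E_-,E_+]$ with $E_-<E_+$.

A \emph{quasimode family} consists, for each $h$, of orthonormal functions
$u_j$ and numbers $E_j\in I_h$ such that
\[
u_j\in\Ran\mathbf 1_{[E_j-\varepsilon_hh,\,E_j+\varepsilon_hh]}(P),\qquad
\varepsilon_h\to0 .
\]
The main example is an orthonormal system of eigenfunctions with eigenvalues
$E_j\in I_h$.

Let $\mu$ be a finite Borel measure with compact support in $M^\circ$. We
lift it to $p^{-1}(E)$ by
\[
\int f\,d\nu_E=\frac1{Z_E}\int_{\{V<E\}}\int_{T_x^*M}
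f\,\delta(p-E)\,d\xi\,d\mu(x).
\]
Here $d\xi$ is the Euclidean measure on $T_x^*M$, and $Z_E$ is chosen so
that the Riemannian volume lifts to $L_E$. The property that we study is
\begin{equation}\label{qer}
\frac{h^n}{|I_h|}\sum_j\Big|\langle Au_j,Bu_j\rangle_{L^2(\mu)}
-\int\sigma(A)\overline{\sigma(B)}\,d\nu_{E_j}\Big|\longrightarrow0,
\qquad h\to0,
\end{equation}
for all $A,B\in\Psi^m_h(M)$ compactly supported in $M^\circ$, with principal
symbols independent of $h$.

By \emph{area} we mean the Hausdorff measure $\mathcal H^{n-1}$. A Borel set
$N$ is \emph{rectifiable} if countably many $C^1$ hypersurfaces cover it up
to area zero. It is \emph{purely unrectifiable} if it meets every $C^1$
hypersurface in area zero. For rectifiable $N$ we fix a covering, and let
$\nn(x)$ be a unit normal to the first hypersurface containing $x$. Put
\[
\Sigma_E=\{(x,\xi)\in p^{-1}(E): x\in N,\ \xi(\nn(x))\ne0\},
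\]
and let $\gamma:\Sigma_E\to\Sigma_E$ reverse the normal component of $\xi$.
Given $r\ge0$, we call $t$ an \emph{$r$-symmetric return} of
$\rho\in\Sigma_E$ if
\[
\varphi_t\rho\in\Sigma_E\quad\text{and}\quad
\gamma\varphi_t\rho=\varphi_{t'}\gamma\rho\ \text{ for some $t'$ with }
|t'-t|\le r .
\]
Our dynamical condition is that for all $E\in[E_-,E_+]$ and almost every
$\rho\in\Sigma_E$ (with respect to area and angle),
\begin{equation}\tag{$S_r$}
\liminf_{T\to\infty}\frac1T\,
\#\{\text{$r$-symmetric returns of $\rho$ in $[0,T]$}\}=0 .
\end{equation}

\begin{theo}\label{t1}
Assume \eqref{erg}. Suppose that $\mu(\{V=E\})=0$ for $E\in[E_-,E_+]$, and
that
\[
\mu=f\,\mathcal H^{n-1}|_N+\sum_{k=1}^\infty\mu_k,\qquad
\iint\frac{d\mu_k(x)\,d\mu_k(y)}{d(x,y)^{n-1}}<\infty\ \text{ for each }k,
\]
where $f\ge0$, $\mu_k\ge0$, and $N$ is rectifiable, possibly empty. Then
\eqref{qer} holds for every quasimode family in each of the following cases:
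\begin{enumerate}
\item[(a)] $N$ satisfies $(S_0)$ and $|I_h|/h\to\infty$;
\item[(b)] $N$ satisfies $(S_r)$ for some $r>0$.
\end{enumerate}
\end{theo}

We refer to the condition on $\mu_k$ as \emph{finite energy}. It holds when
$\mu_k(B(x,r))\le Cr^s$ for some $s>n-1$. One would like to cover every
measure which is thicker than a hypersurface, by however small a margin. In
negative curvature this is possible.

\begin{theo}\label{t2}
Let $M$ be closed and negatively curved, $V=0$, and
$I_h=[E_-,E_+]\subset(0,\infty)$. If $\mu$ vanishes on all Borel sets of
finite area, then \eqref{qer} holds for every orthonormal system of
eigenfunctions.
\end{theo}

The hypotheses on $N$ in Theorem~\ref{t1} are necessary in the following
sense.

\begin{theo}\label{t3}
Let $M$ be closed, $V=0$, and $I_h=[E_-,E_+]\subset(0,\infty)$.
\begin{enumerate}
\item[(a)] If $\mu$ charges a purely unrectifiable set of finite, possibly
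zero, area, then \eqref{qer} fails for some quasimode family.
\item[(b)] Let $M$ be negatively curved, and let $\mu=\mathcal H^{n-1}|_N$
for a Borel set $N$ of finite area. Then \eqref{qer} holds for every
quasimode family if and only if $N$ is rectifiable and satisfies $(S_0)$.
\end{enumerate}
\end{theo}

\medskip\noindent{\bf Remarks.}
(i) Theorem~\ref{t1}(a) contains \cite[Theorem~1]{DZ}. There $N$ is smooth,
$I_h$ is fixed, and almost every $\rho$ has no $0$-symmetric return $t\ne0$
at all. To recover that statement, take $Q$ compactly microlocalized and
extend an operator on $N$ to a tangential operator $\widetilde A$. Then
apply \eqref{qer} to the pair $\widetilde AQ$, $Q$.

\smallskip\noindent
(ii) Theorem~\ref{t1}(b) gives, on closed manifolds, the statement for
windows of length $h$ asked for in \cite[\S1, Remark~(iv)]{DZ}. Taking
$E_-=E_+$, we need hypotheses at a single energy. Such windows do not resolve
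small differences of return times, and this is why we take $r>0$.

\smallskip\noindent
(iii) Let $-\Delta_gu_j=\lambda_j^2u_j$ be an orthonormal basis. Summing
Theorem~\ref{t2} over dyadic windows gives
\[
\int|u_j|^2\,d\mu\longrightarrow\mu(M)/\vol(M)
\]
along a subsequence of density one. This applies whenever
$\mu(B(x,r))=o(r^{n-1})$. Here $o$ cannot be replaced by $O$, because odd
eigenfunctions vanish on the mirror of an isometric reflection \cite{TZ2}.
The same example shows that the exponent in the energy condition cannot be
lowered.

\smallskip\noindent
(iv) Theorem~\ref{t3} concerns quasimodes, in the spirit of Sunada's converse
to quantum ergodicity \cite{Su}. We do not decide whether exact
eigenfunctions equidistribute on unrectifiable sets of finite area. We also
leave open whether Theorem~\ref{t2} holds for all ergodic flows, and whether
$(S_0)$ suffices when $|I_h|=h$.

\medskip
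Section~\ref{pre} contains the kernel estimates. The self-joining is
constructed in Section~\ref{dec}. It replaces the decorrelation arguments
for Fourier integral operators in \cite{TZ1,TZ2,DZ}; see also \cite{Ze}.
Theorem~\ref{t1} is proved in Section~\ref{res}, where we use a flux identity
of the kind appearing in \cite{CTZ,CT}. Theorems~\ref{t2} and~\ref{t3} are
proved in Sections~\ref{neg} and~\ref{nec}.

\section{Semiclassical preliminaries}\label{pre}

Our reference for the calculus and for defect measures is \cite{Zw}. We
write $\Pc$ for the compactly microlocalized operators supported in
$M^\circ$, and $a,b$ for the principal symbols of $A,B$. Put
\[
U(t)=e^{-itP/h},\qquad \Pi_z=\mathbf 1_{[z-2h,z+2h]}(P),\qquad
\NN=|I_h|h^{-n}.
\]
By the functional calculus \cite[Lemma~2.1]{DZ} and interior elliptic
regularity, it is enough to consider $A,B\in\Pc$ in \eqref{qer}. We define
the operator $B^*\mu A$ by
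$\langle B^*\mu Au,v\rangle=\int Au\,\overline{Bv}\,d\mu$.

A compactly microlocalized $v$ with $\|v\|_{L^2}+h^{-1}\|(P-z)v\|_{L^2}\le1$
satisfies $\|v\|_{L^\infty}\le Ch^{(1-n)/2}$, uniformly for bounded $z$. This
is proved in \cite{KTZ} for $n\ge3$ and in \cite{SZ} for $n=2$. Applying it to
$v=A\Pi_zu$ and using Bessel's inequality, we get
\begin{equation}\label{sup}
\sup_x\sum_j|Au_j(x)|^2\le C_A\,\NN
\end{equation}
for every quasimode family. Hence \eqref{qer} is preserved by sums of
measures, and by limits in total variation with supports in a fixed compact
set. Smooth factors can be absorbed into $A$, so \eqref{qer} also passes from
$\mu$ to its restriction to any Borel set.

Fix an even Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-2,2]$ and
$\supp\hat\phi\subset(-\delta,\delta)$. The number $\delta>0$ is small,
depending on the compact part of $T^*M^\circ\setminus0$ under consideration.
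We denote the kernel of $h^{n-1}A\phi((P-z)/h)A^*$ by $k_{A,z}$.

\begin{lem}\label{ker}
Let $\rho_0=(x_0,\xi_0)\in T^*M^\circ\setminus0$, and take coordinates near
$x_0$ in which the volume is Lebesgue measure. If $\WF(A)$ is sufficiently
close to $\rho_0$, then the following hold uniformly in $z\in\RR$.
\begin{enumerate}
\item[(a)] For bounded $w$,
\[
k_{A,z}(x,x-hw)=\frac{\hat\phi(0)}{(2\pi)^n}
\int e^{iw\cdot\xi}|a(x,\xi)|^2\delta(p-z)\,d\xi+O(h).
\]
\item[(b)] $|k_{A,z}(x,y)|\le C\langle(x-y)/h\rangle^{-(n-1)/2}$.
\item[(c)] $|k_{A,z}(x,y)|\le C_m\langle(x-y)/h\rangle^{-m}$ for all $m$ when
$x-y$ lies outside a cone around the line $\RR\,\partial_\xi p(\rho_0)$. The
cone can be made arbitrarily narrow by shrinking $\WF(A)$.
\item[(d)] On $\{|x-y|\ge d_0\}$, $d_0>0$, the function $h^{1-n}|k_{A,z}|^2$
is within $O(h)$ of a function with Lipschitz norm bounded independently of
$h$ and $z$.
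\end{enumerate}
\end{lem}

\begin{proof}
For $z$ away from $p(\WF(A))$ the kernel is $O(h^\infty)$ by ellipticity.
Otherwise we use the short time parametrix for $U(t)$ \cite[\S10.2]{Zw}. It
gives an integral in $(t,\eta)$ with phase $S(t,x,\eta)-y\cdot\eta+tz$, where
$S=x\cdot\eta-tp(x,\eta)+O(t^2)$.

We may assume that $\partial_{\xi_1}p(\rho_0)\ne0$. The Hessian in
$(t,\eta_1)$ is then nondegenerate. For $x=y$ the critical point is $t=0$,
$p(x,\eta)=z$. Stationary phase in these two variables gives
\[
k_{A,z}(x,y)=\int_{\RR^{n-1}}e^{i\Phi/h}\,c(x,y,\eta',z;h)\,d\eta'
+O(h^\infty),\qquad \Phi=(x-y)\cdot\xi(\eta')+O(|x-y|^2).
\]
Here $\xi(\eta')$ parametrizes $\{p(x,\cdot)=z\}$, and the error in $\Phi$
obeys the same bound after differentiation in $\eta'$. The amplitude $c$ is
supported near $(x_0,x_0,\xi_0')$. At $x=y$ it equals
$(2\pi)^{-n}\hat\phi(0)|a|^2/|\partial_{\xi_1}p|+O(h)$, which proves (a).

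Now regard $|x-y|/h$ as the large parameter, and note that
$\{p(x,\cdot)=z\}$ is an ellipsoid. Outside the cone, $\Phi/|x-y|$ has
gradient bounded below. Inside it, the Hessian is definite and there is at
most one critical point. Integration by parts gives (c), and stationary phase
gives (b). The single oscillating factor disappears on taking the modulus,
which gives (d).
\end{proof}

The same proof gives (b) and (c) when $A^*$ is replaced by any element of
$\Pc$, and when $P$ is replaced by $h\sqrt{-\Delta_g}$ on a closed manifold.
These bounds are uniform for $\hat\phi$ in a bounded subset of
$C_c^\infty(-\delta,\delta)$.

Let $Q=B^*\mu A$, where $\mu$ may be a signed measure. Since
$\Pi_z\le\phi((P-z)/h)$,
\begin{equation}\label{hs}
h^{n-1}\|\Pi_zQ\Pi_{z'}\|_\HS^2\le h^{1-n}\iint
k_{A,z'}(x,y)\overline{k_{B,z}(x,y)}\,d\mu(x)\,d\mu(y).
\end{equation}
We call an operator $Q$ \emph{tame} if the left side is bounded uniformly in
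$z,z'$, and \emph{negligible} if it tends to zero uniformly. Grouping the
$E_j$ into intervals of length $h$ gives
\begin{equation}\label{diag}
\NN^{-1}\sum_j|\langle Qu_j,u_j\rangle|^2
\le C\sup_zh^{n-1}\|\Pi_zQ\Pi_z\|_\HS^2 .
\end{equation}

\begin{lem}\label{tame}
Let $A,B\in\Pc$ be microlocalized away from the zero section, and put
$Q=B^*\mu A$. Consider the pairs $(x,\xi)\in\WF(A)$, $(x,\xi')\in\WF(B)$ with
$x\in\supp\mu$.
\begin{enumerate}
\item[(a)] If $(\mu\times\mu)\{d(x,y)\le r\}=o(r^{n-1})$ and no such
$\xi,\xi'$ are collinear, then $Q$ is negligible.
\item[(b)] If $\mu$ has finite energy, then $Q$ is tame, and $\mu$ satisfies
the hypothesis in {\rm(a)}.
\item[(c)] Let $\mu$ be area on a compact subset of a $C^1$ hypersurface $S$.
Suppose that $\xi(\nn)\ne0$ on both wavefront sets over $\supp\mu$. Then $Q$
is tame and $\|\Pi_zQ\Pi_{z'}\|\le C$. If in addition no such $\xi,\xi'$
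agree on $T_xS$, then $Q$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
By a partition of unity we may assume that $A,B$ are microlocalized near two
covectors over the same point of $\supp\mu$. We use \eqref{hs} and
Lemma~\ref{ker}.

In (a) the two cones are disjoint, so the integrand is
$O(\langle(x-y)/h\rangle^{-n})$. Summing over dyadic values of $|x-y|/h$
shows that \eqref{hs} is $o(1)$. In (b), \eqref{hs} is bounded by a multiple
of the energy. The second claim holds because the part of the energy integral
over $\{d\le r\}$ tends to zero.

In (c), short chords of $S$ avoid both cones, so both kernels decay rapidly
on $S\times S$. This gives tameness. Schur's test bounds
$A\phi((P-z)/h)A^*$ on $L^2(\mu)$, and likewise for $B$, which gives the norm
bound.

For the last claim write $S$ as a graph over $x'\in\RR^{n-1}$. Then
$d\mu=m(x')\,dx'$ with $m$ bounded. Substitute $y'=x'-hw'$. By
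Lemma~\ref{ker}(a), rapid decay, and continuity of translations in $L^1$, the
right side of \eqref{hs} equals
\[
C\int m(x')^2\int\hat f_A(-w')\overline{\hat f_B(-w')}\,dw'\,dx'+o(1).
\]
Here $f_A,f_B$ are the push-forwards of $|a|^2\delta(p-z')$ and
$|b|^2\delta(p-z)$ under $\xi\mapsto\xi|_{T_xS}$. They are smooth and have
disjoint supports, so the inner integral vanishes by Plancherel's theorem.
\end{proof}

\section{Decorrelation by self-joinings}\label{dec}

In this section $I_h$ shrinks to a point $E\in[E_-,E_+]$, and the quasimode
family has $O(\NN)$ elements. Let $D$ be the orthogonal projection onto its
span, and put
\[
\tau(G)=\NN^{-1}\Tr G,\qquad \|G\|_2^2=\tau(G^*G),\qquad
\Omega=M^\circ\cap\{V<E\}.
\]
We have $\|D\|_2\le C$ and $\|[P,D]\|_2=o(h)$. Therefore
\begin{equation}\label{inv}
\|U(t)DU(-t)-D\|_2\to0\quad\text{for each }t.
\end{equation}
If $\supp\mu\subset\Omega$, then Lemma~\ref{ker}(a) at $w=0$ and a fixed
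partition of unity give
\begin{equation}\label{weyl}
\limsup_{h\to0}\tau(A^*\mu AD)\le C\int|a|^2\,d\nu_E,
\end{equation}
with $C$ independent of $A\in\Pc$.

After passing to a subsequence, there are finite measures $\omega$ on
$T^*M^\circ$ and $\jj$ on $(T^*M^\circ)^2$ such that for $X,Y\in\Pc$,
\[
\tau(XD)\to\int\sigma(X)\,d\omega,\qquad
\|XDY\|_2^2\to\int|\sigma(X)(\rho')|^2|\sigma(Y)(\rho)|^2\,d\jj(\rho',\rho).
\]
The measure $\jj$ is the defect measure of the kernel of $\NN^{-1/2}D$, with
the sign of the second covector reversed.

\begin{lem}\label{join}
We have $\omega=\kappa L_E$ for some $\kappa\ge0$. Both marginals of $\jj$
are at most $\kappa L_E$, and $\jj$ is invariant under
$\varphi_t\times\varphi_t$.
\end{lem}

\begin{proof}
The measure $\omega$ lives on $p^{-1}(E)$. By \eqref{sup} it gives no mass to
$\{V=E\}$, which has volume zero. So $\omega\ll L_E$ by \eqref{weyl}. The
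marginals of $\jj$ are at most $\omega$, since $\|XDY\|_2\le\|XD\|_2\|Y\|$
and symmetrically.

Fix $t$. We use Egorov's theorem in the form of \cite[Lemma~A.1]{DZ}, which
allows a boundary. If $\WF(X)$ avoids a certain closed $L_E$-null set and
$\chi\in C_c^\infty(M^\circ;[0,1])$, then $\chi U(-t)XU(t)$ belongs to $\Pc$
modulo $O(h^\infty)$, with symbol $\chi\cdot\sigma(X)\circ\varphi_t$. By
\eqref{inv},
\[
\|XD\|_2\ge\|\chi U(-t)XU(t)D\|_2+o(1).
\]
Letting $h\to0$ and $\chi\uparrow1$ gives $\omega\ge(\varphi_t)_*\omega$. The
masses agree, so $\omega$ is invariant, and ergodicity gives
$\omega=\kappa L_E$. The same argument applied to $\|XDY\|_2$, with a cutoff
on each side, proves the invariance of $\jj$.
\end{proof}

We take $r=0$ in case (a) of Theorem~\ref{t1}, and $0<r\le\delta$ satisfying
$(S_r)$ in case (b). We consider two kinds of measures $\mu$ with compact
support in $\Omega$, each with a map $\beta$:
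\begin{enumerate}
\item[(I)] $\mu$ has finite energy, and $\beta(x,\xi)=(x,-\xi)$;
\item[(II)] $\mu$ is area on a compact set $F\subset N\cap S$, where $S$ is a
$C^1$ hypersurface normal to $\nn$ on $F$, and $\beta=\gamma$.
\end{enumerate}
We may assume that trajectories starting over $\supp\mu$ stay in $M^\circ$
for time $3\delta$.

\begin{lem}\label{null}
Let $Z\subset p^{-1}(E)$ be a compact set lying over $\supp\mu$, contained in
$\Sigma_E$ in case {\rm(II)}. Then the compact set
\[
\Gamma=\{(\varphi_{t+s}\beta\rho,\varphi_t\rho):\rho\in Z,\ |t|\le\delta,\
|s|\le r/2\}
\]
satisfies $\jj(\Gamma)=0$.
\end{lem}

\begin{proof}
By Birkhoff's theorem, $\jj$-almost every point of $\Gamma$ spends a positive
proportion of time in $\Gamma$ under $\varphi_u\times\varphi_u$.

In case (I) we have $\beta\varphi_u=\varphi_{-u}\beta$. Thus every
$(\rho',\rho)\in\Gamma$ satisfies $\rho'=\varphi_v\beta\rho$ with
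$|v|\le3\delta$. A return at a large time $u$ gives
$\varphi_{2u+v-v'}\rho'=\rho'$ with $|v'|\le3\delta$, so $\rho'$ is periodic.
Periodic points are $L_E$-null, because almost every orbit is equidistributed
and $\dim p^{-1}(E)\ge3$. The bound on the marginals gives $\jj(\Gamma)=0$.

In case (II), suppose that $(\varphi_{t+s}\gamma\rho,\varphi_t\rho)$ returns
at time $u$ to the point
$(\varphi_{t_1+s_1}\gamma\rho_1,\varphi_{t_1}\rho_1)$. With $v=u+t-t_1$ we
have
\[
\rho_1=\varphi_v\rho,\qquad\gamma\rho_1=\varphi_{v+s-s_1}\gamma\rho .
\]
So $u$ lies within $2\delta$ of an $r$-symmetric return of $\rho$. If such $u$
have positive density, then $\rho$ belongs to the null set where $(S_r)$
fails. The image of that set under the $C^1$ map
$(\rho,t)\mapsto\varphi_t\rho$ is $L_E$-null, and we again use the marginals.
\end{proof}

\begin{lem}\label{off}
Let $A,B\in\Pc$ have disjoint wavefront sets. In case {\rm(II)}, assume that
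$\xi(\nn)\ne0$ on both of them over $F$. Then $\tau(B^*\mu AD)\to0$.
\end{lem}

\begin{proof}
We may assume that the wavefront sets avoid the zero section, so that
$Q=B^*\mu A$ is tame. Let $Z$ be the part of $\WF(A)\cap p^{-1}(E)$ over
$\supp\mu$.

Given $\eta>0$, take $f\in C_c^\infty((E-\eta,E+\eta);[0,1])$ equal to $1$
near $E$. Split $Af(P)$ and $Bf(P)$ into pieces with wavefront sets of
diameter at most $\eta$. In $f(P)Qf(P)$ discard the pairs of pieces that are
negligible by Lemma~\ref{tame}, and call the result $Q_\eta$. It has three
properties:
\begin{itemize}
\item $\tau((Q-Q_\eta)D)\to0$, by \eqref{diag};
\item $Q_\eta$ is tame, with a bound independent of $\eta$ for small $h$;
\item for small $\eta$, its wavefront relation lies in any prescribed
neighbourhood of $\{(\beta\rho,\rho):\rho\in Z\}$.
\end{itemize}
For the last one, note that two covectors of energy $E$ which are collinear,
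or agree on $T_xS$, are either equal or exchanged by $\beta$. Equality is
excluded by hypothesis.

Fix $z_h\in I_h$ and $\psi\in C_c^\infty(-\delta,\delta)$ with integral $1$.
For small $\epsilon>0$ put
\[
G=\hat\psi\Big(\frac{\epsilon(P-z_h)}{|I_h|}\Big)
\int\psi(t)\,U(-t)Q_\eta U(t)\,dt .
\]
In an eigenbasis of $P$ with eigenvalues $e_k$, the entries of $G$ are those
of $Q_\eta$ multiplied by
\[
\hat\psi\big(\epsilon(e_k-z_h)/|I_h|\big)\,\hat\psi\big((e_l-e_k)/h\big).
\]
Summing over blocks of width $h$ and using tameness gives
$\limsup\|G\|_2\le C_\epsilon$. Wherever $D$ has a nonzero entry, the
multiplier is $1+O(\epsilon)+o(1)$. So by the Cauchy--Schwarz inequality,
\[
\limsup|\tau((Q_\eta-G)D)|\le C\epsilon .
\]
Neither constant depends on $\eta$.

The first factor of $G$ is a superposition of the operators $U(s)$ with
$|s|\le\epsilon\delta h/|I_h|$. This bound tends to zero in case (a) of
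Theorem~\ref{t1}, and is at most $r/2$ in case (b). Let $W$ be a
neighbourhood of $\Gamma$. By Egorov's theorem, for small $\eta$ the kernel
of $G$ is microlocalized in a compact subset of $W$. Pairing it with the
kernel of $D$, we conclude that
\[
\limsup|\tau(QD)|\le C\epsilon+C_\epsilon\,\jj(W)^{1/2}.
\]
Shrink $W$ to $\Gamma$, apply Lemma~\ref{null}, and let $\epsilon\to0$.
\end{proof}

\section{Quantum ergodicity for rough restrictions}\label{res}

\begin{prop}\label{lim}
Under the hypotheses of Theorem~\ref{t1} and in the setting of
Section~\ref{dec},
\[
\tau(B^*\mu AD)\to\kappa\int a\bar b\,d\nu_E,\qquad A,B\in\Pc .
\]
\end{prop}

\begin{proof}
By \eqref{sup} we may approximate $\mu$ in total variation. Lemma~\ref{join}
thus gives the claim for absolutely continuous measures. Compact subsets of
$\{V>E\}$ contribute $O(h^\infty)$, and $\mu(\{V=E\})=0$. It therefore
suffices to treat measures of type (I) or (II) supported in a small
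coordinate ball in $\Omega$.

By \eqref{weyl} and a diagonal argument, every subsequence has a further
subsequence along which
\[
\tau(B^*\mu AD)\to\langle\mathcal Ta,b\rangle_{L^2(\nu_E)}
\quad\text{for all }A,B\in\Pc,
\]
where $\mathcal T\ge0$ is a bounded operator. We must show that
$\mathcal T=\kappa$. Suppose that $\langle\mathcal Ta,b\rangle=0$ for smooth
$a,b$ with disjoint supports. By regularity the same is true for indicators
of disjoint Borel sets, so $\mathcal T$ is multiplication by a function. We
use this observation in both cases.

\smallskip\noindent\emph{Type} (I).
By Lemma~\ref{off}, $\mathcal T$ is a multiplication operator. It remains to
treat $A=B$ microlocalized near one point. Let $\mu^\epsilon$ be the
mollification of $\mu$ at scale $\epsilon$, and put
$\tilde\mu=\mu-\mu^\epsilon$. By \eqref{hs} and \eqref{diag},
\[
|\tau(A^*\tilde\mu AD)|^2\le C\sup_z\iint h^{1-n}|k_{A,z}(x,y)|^2\,
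d\tilde\mu(x)\,d\tilde\mu(y).
\]
Split the integral with a smooth cutoff at $|x-y|\sim d_0$, where
$d_0>\epsilon$. Mollifications of $|x|^{1-n}$ are bounded by $C|x|^{1-n}$.
Hence, by Lemma~\ref{ker}(b), the near part is at most
\[
C\iint_{|x-y|\le4d_0}|x-y|^{1-n}\,d\mu(x)\,d\mu(y).
\]
By Lemma~\ref{ker}(d), the far part is $O_{d_0}(\epsilon+h)$. The claim is
known for $\mu^\epsilon$, so it follows for $\mu$ on letting $h$, $\epsilon$
and $d_0$ tend to zero in this order.

\smallskip\noindent\emph{Type} (II).
We may assume that $S$ divides the ball into two parts. Let $O$ be one of
them. Take $\nn$ to be its outward normal, extended continuously to the ball,
and put $\Sigma^\pm=\{\pm\xi(\nn)>0\}$.

First let $\nu_E$ and $\mathcal T$ correspond to area on a closed disc in $S$
containing $F$ in its interior. Restriction to $T_xS$ is injective on each of
$\Sigma^\pm\cap p^{-1}(E)$. We may localize $A,B$ close to $p^{-1}(E)$, so
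Lemma~\ref{tame}(c) shows that the compression of $\mathcal T$ to
$L^2(\Sigma^\pm)$ is multiplication by a function $\zeta^\pm\ge0$.

Let $A$ be microlocalized in $\Sigma^\pm$ and supported near $F$. Green's
formula on the $C^1$ domain $O$, applied to $v=Au_j$, reads
\[
2\operatorname{Re}\int_O\frac ih(P-E_j)v\;\bar v\,d\vol
=2\operatorname{Re}\int_S\frac hi\partial_\nn v\;\bar v\,d\mathcal H^{n-1}.
\]
Here $\frac ih(P-E_j)v=\frac ih[P,A]u_j+o_{L^2}(1)$, uniformly in $j$. Sum
over $j$ and divide by $\NN$. On the left we use the absolutely continuous
case. On the right we approximate $\nn$ uniformly by smooth fields, using
\eqref{sup}. The limit is
\[
\kappa\int_{T^*O}H_p|a|^2\,dL_E=\int2\xi(\nn)\,\zeta^\pm|a|^2\,d\nu_E .
\]
By the divergence theorem the left side equals
$\kappa\int2\xi(\nn)|a|^2\,d\nu_E$. Hence $\zeta^\pm=\kappa$ near $F$.

Approximating $\mathbf 1_F$ by smooth functions, we obtain the claim for area
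on $F$ when $A,B$ are microlocalized in the same set $\Sigma^\pm$. When they
are microlocalized in opposite sets, the claim is Lemma~\ref{off}. Since
$\{\xi(\nn)=0\}$ is $\nu_E$-null, the general case follows from \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The family has $O(\NN)$ elements. This follows from \eqref{sup} if
$\partial M=\emptyset$, and from Weyl's law otherwise. Take $\chi=1$ in the
first case. In the second, take $\chi\in C_c^\infty(M^\circ;[0,1])$ equal to
$1$ outside a small neighbourhood of the boundary. Put
\[
R_j=\langle Au_j,Bu_j\rangle_{L^2(\mu)}
-\frac{\langle\chi u_j,u_j\rangle}{\int\chi\,dL_{E_j}}
\int a\bar b\,d\nu_{E_j}.
\]
We claim that $\sum|R_j|=o(\NN)$. Suppose instead that
$\sum|R_j|\ge\epsilon\NN$ along a sequence.

If $|I_h|>h^{1/2}$, divide $I_h$ into equal intervals $I'$ of length
comparable to $h^{1/2}$, and put $\NN'=|I'|h^{-n}$. By \eqref{sup}, each $I'$
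contributes at most $C\NN'$ to the sum. So a fixed proportion of them
contribute at least $\epsilon\NN'/2$. One of these contains at most
$C_\epsilon\NN'$ of the $E_j$, and we replace $I_h$ by it. This preserves
hypotheses (a) and (b) of the theorem.

Passing to a subsequence and a subfamily, we are now in the setting of
Section~\ref{dec}, with $|\sum R_j|\ge\epsilon'\NN$ for some $\epsilon'>0$.
The function $z\mapsto\int a\bar b\,d\nu_z$ is continuous at $E$, because
$\mu(\{V=E\})=0$. Lemma~\ref{join} and Proposition~\ref{lim} give
$\NN^{-1}\sum R_j\to0$, a contradiction.

If $\partial M=\emptyset$, the claim is \eqref{qer}. Otherwise let
$\chi\uparrow1$. Then $\int\chi\,dL_E\to1$ uniformly in $E$, and
$\limsup_hh^n\sum\langle(1-\chi)u_j,u_j\rangle\to0$. The latter is the
nonconcentration estimate \cite[Lemma~A.2]{DZ}, applied to the eigenfunctions
in a slightly larger interval, whose span contains the $u_j$.
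\end{proof}

\section{The endpoint in negative curvature}\label{neg}

We now assume that $M$ is closed and negatively curved, that $V=0$, and that
$I_h=[E_-,E_+]\subset(0,\infty)$. The unit speed geodesic flow $g^t$ is then
ergodic. For the measures of Theorem~\ref{t2} the energy may diverge, but
more slowly than $\log(1/h)$ when cut off at scale $h$. We compensate by
averaging over logarithmic times.

For $x,y\in M$ we index by $\alpha$ the triples
$(t_\alpha,\xi_\alpha,\eta_\alpha)$ with
\[
t_\alpha\ne0,\qquad g^{t_\alpha}(y,\eta_\alpha)=(x,\xi_\alpha)\in S^*M .
\]
Locally $\pm t_\alpha$ is the distance between lifts of $x$ and $y$ to the
universal cover. We have $d_xt_\alpha=\xi_\alpha$ and
$d_yt_\alpha=-\eta_\alpha$. Let $J_\alpha$ be the Jacobian of polar
coordinates, $d\vol(x)=J_\alpha\,|dt|\,d\eta$. It is symmetric in the two
endpoints.

Take an even $\chi_0\in C_c^\infty(-\delta,\delta)$ equal to $1$ on
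$[-t_0,t_0]$, where $0<t_0<\delta<1$. For $T\ge1$ put
\[
\phi_T(t)=\hat\phi(t/T)(1-\chi_0(t)),\qquad
W_\alpha=\phi_T(t_\alpha)^2/(TJ_\alpha).
\]

\begin{lem}\label{equi}
As $T\to\infty$, the measures
$\sum_\alpha W_\alpha\delta_{(\xi_\alpha,\eta_\alpha)}$ on
$S_x^*M\times S_y^*M$ converge weakly to a fixed positive multiple of
$d\xi\,d\eta$, uniformly in $x,y$.
\end{lem}

\begin{proof}
For $f\in C^\infty(S^*M\times S^*M)$ put
$F_T(x,y)=\sum W_\alpha f(x,\xi_\alpha,y,\eta_\alpha)$. Polar coordinates and
the mean ergodic theorem give
\[
\iint F_T\,d\vol\,d\vol=\frac1T\int\phi_T(t)^2\int_{S^*M}f(g^t\rho,\rho)\,
d\rho\,dt\longrightarrow\frac{\|\hat\phi\|_{L^2}^2}{\vol(S^*M)}\iint f .
\]
Multiplying $f$ by functions of $(x,y)$, we see that $F_T$ has the asserted
limit as a distribution. It remains to bound $F_T$ in $C^1$.

For $|t_\alpha|\ge t_0/2$, the first derivatives of
$t_\alpha,\xi_\alpha,\eta_\alpha$ are bounded, by comparison of Jacobi
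fields. We show the same for $\log J_\alpha$. By symmetry we may fix $y$. Its
radial derivative is the trace of the shape operator $\mathcal U\ge0$ of a
sphere about the lift of $y$, and this is bounded.

Now move $x$ along that sphere at unit speed, and denote the derivative by a
dot. Put $\ell=|t_\alpha|$, and let the curvature be at most $-k^2<0$. The
variation field satisfies $|Y(u)|+|Y'(u)|\le Ce^{-k(\ell-u)}$ for
$0\le u\le\ell$. The same bound follows for $\dot{\mathcal R}(u)$, where
$\mathcal R$ is the curvature matrix in a parallel frame. Differentiating the
Riccati equation gives
\[
\dot{\mathcal U}'+\mathcal U\dot{\mathcal U}+\dot{\mathcal U}\mathcal U
=-\dot{\mathcal R},\qquad\dot{\mathcal U}(0)=0 .
\]
Since $\mathcal U\ge0$, we get
$|\dot{\mathcal U}(u)|\le\int_0^u|\dot{\mathcal R}|\le Ce^{-k(\ell-u)}$. So
the derivative of $\log J_\alpha$, which is
$\int_0^\ell\Tr\dot{\mathcal U}\,du$, is bounded.

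We may therefore compare $J_\alpha^{-1}$ with its average over a small ball
in $x$. Polar coordinates then give
$\sum_{t_0\le|t_\alpha|\le T}J_\alpha^{-1}\le CT$, and the $C^1$ bound
follows.
\end{proof}

Call $\alpha\ne\alpha'$ \emph{twins} if $|t_\alpha|,|t_{\alpha'}|\in[t_0,T]$
and $|t_\alpha-t_{\alpha'}|\le h^{1/2}$. The next lemma says that at a
typical point $x$, twins are nearly reflections of each other in one
hyperplane.

\begin{lem}\label{twin}
Suppose that $\mu(B(x,r))\le Cr^{n-1}$, and let $T=c_0\log(1/h)$ with
$c_0>0$ small. For small $h$ there are unit covectors $e_x$, sets
$Y_x\subset M$, and a function $\varrho$ with
\[
\mu(Y_x)\le\varrho(x),\qquad\int\varrho\,d\mu\le h^{1/10},
\]
such that the following holds for $y\notin Y_x$. Each $\alpha$ has at most
one twin $\alpha'$, and the angle between $\xi_\alpha-\xi_{\alpha'}$ and
$\RR e_x$ is $o(1)$, uniformly.
\end{lem}

\begin{proof}
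Put $\eta=h^{1/2}$, $\vartheta=h^{1/(8n)}$ and $\Lambda=e^{CT}$, with $C$
large. Let $f_1,f_2$ be bounded in $C^2$ on a coordinate ball. On a smaller
ball we claim that
\begin{equation}\label{sub}
\mu\{|f_1|\le\eta,\ |f_2|\le\eta,\ |df_1\wedge df_2|\ge\vartheta\}
\le C\eta\vartheta^{1-2n}\le Ch^{1/4}.
\end{equation}
Cover this set by $O(\vartheta^{-n})$ balls of radius $c\vartheta$ centred on
it. On each ball, complete $f_1,f_2$ by $n-2$ linear functions to a map whose
inverse has Lipschitz constant $C/\vartheta$. The part of the set in this
ball is then covered by $O(\eta^{2-n})$ sets of diameter $C\eta/\vartheta$.
This proves \eqref{sub}.

Suppose that $\alpha\ne\alpha'$, that $|t_\alpha|,|t_{\alpha'}|\in[t_0,T]$,
and that $|t_\alpha-t_{\alpha'}|\le2\eta$. The two geodesics join one lift of
$x$ to distinct lifts of $y$. Geodesics diverge at most exponentially, so
\begin{equation}\label{sep}
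|\xi_\alpha-\xi_{\alpha'}|\ge\Lambda^{-1}.
\end{equation}

Let $\mathcal E$ be the set of $(x,y,y')$ with the following property. There
are twins over $(x,y)$ and twins over $(x,y')$ whose differences of covectors
$v,v'\in T_x^*M$ satisfy $|v\wedge v'|\ge\vartheta$. For any fixed $y,y'$,
equal or not, apply \eqref{sub} to the $O(\Lambda^4)$ pairs of functions of
the form $t_\alpha-t_{\alpha'}$. This gives
\begin{equation}\label{slice}
\mu\{x:(x,y,y')\in\mathcal E\}\le C\Lambda^4h^{1/4}.
\end{equation}

If some $\alpha$ has two twins, the three covectors lie on a circle of radius
at most $1$. By \eqref{sep} they span a triangle of area at least
$\Lambda^{-3}/4\ge\vartheta$. Hence $(x,y,y)\in\mathcal E$. We put all such
$y$ into $Y_x$.

Let $m(x)$ be the $\mu\times\mu$ measure of the slice of $\mathcal E$ at $x$.
Let $G_x$ be the set of $y$ for which twins exist. If
$\mu(G_x)\le m(x)^{1/2}$, add $G_x$ to $Y_x$ and choose $e_x$ arbitrarily.
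Otherwise there is $y'\in G_x$ with
\[
\mu\{y:(x,y,y')\in\mathcal E\}\le m(x)^{1/2}.
\]
Add this set to $Y_x$, and put $e_x=v'/|v'|$ for a pair of twins over
$(x,y')$. For $y\notin Y_x$ the sine of the angle in question is at most
$\vartheta\Lambda^2=o(1)$. The bound on $\mu(Y_x)$ follows from \eqref{slice}
and the Cauchy--Schwarz inequality, if $c_0$ is small.
\end{proof}

We next express a variance as a sum over geodesics. Consider a finite sum
\[
Q=\sum_iB_i^*\mu A_i,\qquad
q(x,\xi,\xi')=\sum_ia_i(x,\xi)\overline{b_i(x,\xi')}.
\]
Here $\mu$ may be signed, and $A_i,B_i\in\Pc$ are microlocalized away from
the zero section. Put $\Theta_s=\phi(T(\sqrt{-\Delta_g}-s/h))$. For
$0\le w\in C_c^\infty(0,\infty)$ define
\begin{equation}\label{var}
\mathcal V_T(Q)=Th^{n-1}\int w(s)\Tr(\Theta_sQ\Theta_sQ^*)\,ds
=h^n\sum_{k,l}m_{kl}|Q_{kl}|^2 .
\end{equation}
The entries $Q_{kl}$ are taken in an eigenbasis of $\sqrt{-\Delta_g}$ with
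eigenvalues $\lambda_k$. The weights satisfy
$0\le m_{kl}\le C\langle T(\lambda_k-\lambda_l)\rangle^{-2}$. They are
$O(h^\infty)$ if $h\lambda_k$ or $h\lambda_l$ is away from $\supp w$, and
$m_{kk}\ge c$ if $w=1$ near $h\lambda_k$.

In terms of kernels,
$\mathcal V_T(Q)=\sum_{i,k}(A_i\Theta_sA_k^*,B_i\Theta_sB_k^*)_*$, where
\[
(K,K')_*=Th^{n-1}\iiint w(s)K_s(x,y)\overline{K'_s(x,y)}\,ds\,d\mu(x)\,
d\mu(y).
\]
Let $\|\cdot\|_*$ be the corresponding norm formed with $|\mu|$. In the
Fourier integral for $\Theta_s$ insert $\chi_0(t)$ and $1-\chi_0(t)$. This
splits $\Theta_s$ into a short part $\Theta_s^0$ and a long part
$\Theta_s^1$. By the comment after Lemma~\ref{ker},
\begin{equation}\label{short}
\|A\Theta_s^0A'^*\|_*^2\le\frac CT\iint(h+d(x,y))^{1-n}\,d|\mu|(x)\,
d|\mu|(y).
\end{equation}

For the long part we use the Hadamard parametrix on the universal cover. Its
coefficients and remainder grow at most exponentially, together with any
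fixed number of derivatives \cite{Be}, \cite[\S3]{Ke}. It writes the kernel
of $\Theta^1_s$ as a sum of WKB states with phases $st_\alpha/h$. Applying
$A$ and $A'$ to them gives, for $1\le T\le\log(1/h)$,
\begin{multline*}
Th^{\frac{n-1}2}(A\Theta_s^1A'^*)(x,y)\\
=\sum_\alpha c_\pm s^{\frac{n-1}2}e^{ist_\alpha/h}
\frac{\phi_T(t_\alpha)}{J_\alpha^{1/2}}\,
a(x,s\xi_\alpha)\overline{a'(y,s\eta_\alpha)}+O(h^{1/2}e^{CT}).
\end{multline*}
Here $\pm$ is the sign of $t_\alpha$, and $c_-=\overline{c_+}\ne0$. Let $T$
be fixed or equal to $c_0\log(1/h)$. Integration by parts in $s$ removes the
pairs with $|t_\alpha-t_{\alpha'}|>h^{1/2}$. Up to $o(1)$, the product of the
long parts therefore contributes to $\mathcal V_T(Q)$ the amount
\begin{multline}\label{long}
\mathcal M=|c_+|^2\iiint w(s)s^{n-1}
\sum_{|t_\alpha-t_{\alpha'}|\le h^{1/2}}(W_\alpha W_{\alpha'})^{1/2}
e^{is(t_\alpha-t_{\alpha'})/h}\\
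\times q(x,s\xi_\alpha,s\xi_{\alpha'})\,
\overline{q(y,s\eta_\alpha,s\eta_{\alpha'})}\,ds\,d\mu(x)\,d\mu(y).
\end{multline}
There is a similar expansion for $\|A\Theta_s^1A'^*\|_*^2$.

\begin{proof}[Proof of Theorem~\ref{t2}]
The set where the upper $(n-1)$-density of $\mu$ exceeds a given positive
number has finite area \cite[Theorem~6.9]{Ma}. So this density vanishes
$\mu$-almost everywhere. By Egorov's theorem from measure theory and
\eqref{sup}, we may assume that
\begin{equation}\label{dens}
\sup_x\mu(B(x,r))=o(r^{n-1}).
\end{equation}
Let $\mu'$ be a smooth positive measure of the same mass. Then \eqref{qer}
holds for $\mu'$, and \eqref{dens} holds for $\mu+\mu'$.

We may take $A,B$ microlocalized away from the zero section. Split them by a
nonnegative partition of unity into pieces of diameter $\theta$. In
$B^*(\mu-\mu')A$, discard the pairs of pieces which contain no collinear
covectors over a common point. These are negligible by Lemma~\ref{tame}(a).
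For the remaining operator $Q$,
\[
|q|\le\sup|a|\sup|b|,\qquad q(x,\xi,\xi)=a\bar b(x,\xi).
\]
Moreover, for unit $\xi,\xi'$ we have $q(x,s\xi,s\xi')=0$ unless
$\min_\pm|\xi\pm\xi'|\le C\theta$.

Take $T=c_0\log(1/h)$ and $w=1$ near $[\sqrt{E_-},\sqrt{E_+}]$. Then
\[
h^n\sum_j|\langle Qu_j,u_j\rangle|^2\le C\,\mathcal V_T(Q).
\]
By \eqref{dens}, the integral in \eqref{short} is $o(\log(1/h))$, so the
short parts tend to zero. Apply Lemma~\ref{twin} to $\mu+\mu'$. The
exceptional pairs $(x,y)$ contribute $O(e^{CT}h^{1/10})=o(1)$ to the
expansions above. For the other pairs we use
$2(W_\alpha W_{\alpha'})^{1/2}\le W_\alpha+W_{\alpha'}$ and the uniqueness of
twins. By Lemma~\ref{equi} the long parts are bounded in $\|\cdot\|_*$. Hence
$\mathcal V_T(Q)=\mathcal M+o(1)$.

Consider the twins in $\mathcal M$. If
$|\xi_\alpha-\xi_{\alpha'}|\le C\theta$, then $\xi_\alpha$ is within
$C\theta+o(1)$ of $e_x^\perp$. If $|\xi_\alpha+\xi_{\alpha'}|\le C\theta$, it
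is within $C\theta+o(1)$ of $\pm e_x$. These directions have measure
$O(\theta)$. By Lemma~\ref{equi}, twins contribute at most $C\theta+o(1)$.

The same lemma evaluates the terms with $\alpha=\alpha'$. Letting
$\theta\to0$, we obtain
\begin{multline*}
\limsup_{h\to0}h^n\sum_j\Big|\int Au_j\overline{Bu_j}\,d(\mu-\mu')\Big|^2\\
\le C\int w(s)\Big|\int_M\int_{S_x^*M}a\bar b(x,s\xi)\,d\xi\,
d(\mu-\mu')(x)\Big|^2ds,
\end{multline*}
with $C$ independent of $\mu'$. As $\mu'\to\mu$ weakly, the inner integral
tends to zero uniformly in $s$. Thus \eqref{qer} passes from $\mu'$ to $\mu$.
\end{proof}

\section{Necessity of the hypotheses}\label{nec}

\begin{proof}[Proof of Theorem~\ref{t3}(a)]
Choose a compact purely unrectifiable set $F$ of finite area with
$\mu(F)>0$. It suffices to disprove \eqref{qer} for $\mu|_F$.

We first show that almost no geodesic meets $F$. We use the
Besicovitch--Federer theorem of \cite[Theorem~1.2]{HJJL}. It concerns a
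smooth family of maps $\pi_\eta:\RR^n\to\RR^{n-1}$ with bounded derivatives.
The quotients $(\pi_\eta x-\pi_\eta\tilde x)/|x-\tilde x|$ are assumed
bounded in $C^2_\eta$, with uniformly surjective $\eta$-derivative wherever
they are small. The conclusion is that $\pi_\eta(F)$ is Lebesgue null for
almost every $\eta$.

Take normal coordinates at a point of $F$, with any prescribed $x_n$-axis.
For small $\eta\in\RR^{n-1}$, the geodesics leaving the points $(y,0)$ in the
direction $(\eta,1)$ foliate a neighbourhood of $0$. Let $\pi_\eta(x)=y$
label the leaf through $x$. Then $\pi_\eta(x)=x'-x_n\eta+O(|x|^2)$.

Rescale a small ball and cut off the error term. The quotients become
$C^2_\eta$-close to $e'-e_n\eta$, with $|e|=1$. Where this is small,
$|e_n|\ge1/2$, so the theorem applies. By Fubini's theorem and compactness,
the union of the geodesics through $F$ is Liouville null.

Fix $\epsilon>0$. By what we have shown, there is $X\in\Pc$ equal to $1$
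microlocally near
\[
\bigcup_{|t|\le\delta}\varphi_t\big(T_F^*M\cap p^{-1}([E_-/2,2E_+])\big)
\]
such that $\int|\sigma(X)|^2\,dL_z\le\epsilon^4$ for $z\in I_h$. Divide $I_h$
into $O(1/h)$ intervals of length at most $h$. Let $\Pi$ be the spectral
projection of one of them, let $z$ be a point of it, and put
$\Theta=\phi((P-z)/h)$.

For $x\in F$ we have $\Theta\delta_x=X\Theta\delta_x+O(h^\infty)$. Since
$\Theta\ge1$ on $\Ran\Pi$, we can define $Y=\Theta^{-1}\Pi X$. Using
Lemma~\ref{ker}(a) we get, for small $h$,
\[
\Pi\delta_x=Y\Theta\delta_x+O(h^\infty),\qquad
\|\Theta\delta_x\|^2\le Ch^{1-n},\qquad\|Y\|_\HS^2\le C\epsilon^4h^{1-n}.
\]
Let $H$ be the span of the eigenvectors of $YY^*$ with eigenvalues above
$\epsilon^2$. Then $\dim H\le C\epsilon^2h^{1-n}$. The component of
$\Pi\delta_x$ orthogonal to $H$ has squared norm at most
$C\epsilon^2h^{1-n}$.

Cut the interval into $\lceil1/\epsilon\rceil$ equal parts. In each of the
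corresponding spectral subspaces, take an orthonormal basis of the vectors
orthogonal to $H$. This omits at most $C\epsilon h^{1-n}$ dimensions of
$\Ran\Pi$.

Doing this for all the intervals, we obtain by Weyl's law at least
$(c-C\epsilon)h^{-n}$ orthonormal functions of spectral width $\epsilon h$.
They satisfy
\[
\sup_{x\in F}\sum_j|u_j(x)|^2\le C\epsilon^2h^{-n}.
\]
Letting $\epsilon\to0$ slowly with $h$ gives a quasimode family which
violates \eqref{qer} for $\mu|_F$ and $A=B=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(b)]
Sufficiency follows from Theorem~\ref{t1}(a). Conversely, assume \eqref{qer}
for all quasimode families. By part (a), $N$ is rectifiable. Suppose that
$(S_0)$ fails. By homogeneity we may work with $g^t$ and with
$\Sigma=\Sigma_1\subset S^*M$.

The flux measure $dm=|\xi(\nn)|\,d\xi\,d\mu$ on $\Sigma$ is finite and
$\gamma$-invariant. By Birkhoff's theorem, almost every orbit crosses a given
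Borel set $\Sigma'\subset\Sigma$ with frequency $m(\Sigma')/\vol(S^*M)$.

Let $F\subset N$ be a finite disjoint union of compact subsets of the
covering hypersurfaces, and put
$Z=\{(x,\xi)\in\Sigma:x\in F,\ |\xi(\nn)|\ge c_1\}$. We can make
$m(\Sigma\setminus Z)$ arbitrarily small. Then, on a subset of $Z$ of
positive measure, the symmetric returns that land in $Z$ have positive lower
frequency. By Fatou's lemma, for large $T$,
\begin{equation}\label{many}
\int_Z\#\{\text{$0$-symmetric returns $t\in[1,T]$ of $\rho$ with }
g^t\rho\in Z\}\,dm(\rho)\ge cT .
\end{equation}

Take $w\ne0$ supported in $(\sqrt{E_-},\sqrt{E_+})$. Choose
$Q=\sum B_i^*\mu|_FA_i$ as follows. The wavefront sets are as in
Lemma~\ref{tame}(c), and $a_i,b_i\ge0$ have disjoint supports. In addition,
$q(x,s\xi,s\gamma\xi)\ge1$ for $(x,\xi)\in Z$ and $s\in\supp w$. We estimate
$\mathcal V_T(Q)$ in two ways.

\smallskip\noindent\emph{Upper bound.}
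Let $\Pi^{(k)}$ be the spectral projections for a partition of $I_h$ into
intervals of length at most $\epsilon h$. Then
\[
\lim_{\epsilon\to0}\limsup_{h\to0}\,
h^n\sum_k\|\Pi^{(k)}Q\Pi^{(k)}\|_\HS^2=0 .
\]
Otherwise we diagonalize the real or the imaginary parts of these blocks,
along a sequence with $\epsilon,h\to0$. Their eigenvalues are bounded by
Lemma~\ref{tame}(c). We get a quasimode family with
$h^n\sum|\langle Qu_j,u_j\rangle|\not\to0$. Since $q(x,\xi,\xi)=0$, this
contradicts \eqref{qer} for $\mu|_F$.

Two partitions offset by half a step control all terms of \eqref{var} with
$|\lambda_k-\lambda_l|\le c\epsilon$. By tameness, the other terms contribute
$O_\epsilon(T^{-2})+o(1)$. Hence
\begin{equation}\label{zero}
\lim_{T\to\infty}\limsup_{h\to0}\mathcal V_T(Q)=0 .
\end{equation}

\smallskip\noindent\emph{Lower bound.}
Fix $T$ and let $h\to0$. Near the diagonal of $F\times F$ we use
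Lemma~\ref{ker}(c), and elsewhere Lemma~\ref{ker}(b). They show that the
short parts have norm $O(T^{-1/2})$.

Three distinct unit covectors are affinely independent. So for fixed $y$, the
points $x$ at which three of the $t_\alpha$ coincide lie on countably many
submanifolds of codimension two. These have area zero. By Lemma~\ref{equi},
the long parts are bounded in the limit, independently of $T$. Thus
\[
\liminf_{h\to0}\mathcal V_T(Q)\ge\lim_{h\to0}\mathcal M-CT^{-1/2}.
\]
The limit of \eqref{long} consists of the terms with $t_\alpha=t_{\alpha'}$,
and all of them are nonnegative.

A return $(\rho,t)$ with $\rho=(y,\eta)$ corresponds to an index $\alpha$
over $(x,y)$. By the area formula, summing over returns and integrating in
$dm(\rho)$ is the same as summing over $\alpha$ and integrating against
\[
J_\alpha^{-1}|\xi_\alpha(\nn)|\,|\eta_\alpha(\nn)|\,d\mu(x)\,d\mu(y).
\]
If the return is symmetric, then $(\gamma\rho,t)$ gives an index $\alpha'$
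over the same $(x,y)$, with
\[
t_{\alpha'}=t_\alpha,\qquad\xi_{\alpha'}=\gamma\xi_\alpha,\qquad
\eta_{\alpha'}=\gamma\eta_\alpha .
\]
This involution preserves the measure on returns. It also fixes $x$, $y$ and
the two normal factors. Hence $J_\alpha=J_{\alpha'}$, and so
$W_\alpha=W_{\alpha'}$, almost everywhere.

Keep only these terms in $\lim\mathcal M$. Since $\hat\phi(0)>0$, we have
$\phi_T\ge c$ on $[1,c_2T]$ for some $c_2>0$. Now \eqref{many} gives
$\lim\mathcal M\ge c>0$ for all large $T$. This contradicts \eqref{zero}.
\end{proof}

\end{document}
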